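\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\bR}{{\bf R}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bN}{{\bf N}}
\newcommand{\bT}{{\bf T}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\ac}{{\rm ac}}
\newcommand{\sing}{{\rm s}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title[Absolute continuity of zero-noise limits]
{Absolute continuity of zero-noise limits: a short proof
and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Ara\'ujo asserts that zero-noise limits are
absolutely continuous when random orbits expand non-uniformly and
approach the critical set slowly. We show that this is false as
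stated, and we give a short proof of its correct form. Under the
same hypotheses the limit always has an absolutely continuous
invariant part of definite mass. It is absolutely continuous
exactly when its Lyapunov exponents are positive almost
everywhere, and then the stationary densities converge in $L^1$.
The proof integrates a one-step estimate for the transfer operator
over all small scales. It needs no entropy, hyperbolic times or
inducing.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{sec:intro}

Let $f_0$ be a $C^2$ map of a compact connected boundaryless
Riemannian manifold $M$ of dimension $d$, with normalized volume
$m$. An invariant probability measure is \emph{physical} if it
gives the time averages of all continuous functions on a set of
initial points of positive volume, its \emph{basin}. One way to
look for such measures is to add noise to $f_0$, take a stationary
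measure and let the noise vanish. For maps that expand in all
directions, the problem is to decide whether the limit is
absolutely continuous.

The main theorem of Ara\'ujo's paper \cite[Theorem~3]{Ar}, from
which its stability results are derived, says that it is, provided
non-uniform expansion persists under the noise. \emph{That
statement cannot be proved as it stands: Theorem~\ref{thm:example}
below is a counterexample.} The last step of the argument in
\cite{Ar} needs the Lyapunov exponents of the limit to be positive
almost everywhere, while the hypotheses only make them positive on
average. We prove the theorem with this one condition added, and
show that the condition is necessary. Its final assertion, that
$f_0$ has an absolutely continuous invariant measure, is proved
with nothing added.

\subsection{Maps with critical sets}

For a $C^2$ map $f:M\to M$ put
\[
\sigma_f(x)=\min_{\|v\|=1}\|Df(x)v\|.
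\]
This continuous function vanishes on the critical set, equals
$\|Df(x)^{-1}\|^{-1}$ elsewhere, and satisfies
$\sigma_{g\circ f}\ge(\sigma_g\circ f)\,\sigma_f$. By Kingman's
theorem \cite{Kin}, the \emph{smallest Lyapunov exponent}
\[
\lambda(x)=\lim_{n\to\infty}\frac1n\log\sigma_{f_0^n}(x)
\]
exists almost everywhere for each $f_0$-invariant probability
$\mu$. If $\log\sigma_{f_0}\in L^1(\mu)$, then the convergence
also holds in $L^1(\mu)$ and
$\int\lambda\,d\mu\ge\int\log\sigma_{f_0}\,d\mu$. We call $\mu$
\emph{expanding} if $\lambda>0$ $\mu$-almost everywhere. We write
$\mu=\mu_\ac+\mu_\sing$ for the Lebesgue decomposition with
respect to $m$, and $a^\pm=\max\{\pm a,0\}$.

\subsubsection{Random perturbations}

Let $X$ be a compact metric space with a marked point $0$, and let
$t\mapsto f_t$ be a continuous map from $X$ to $C^2(M,M)$. We
abbreviate $\sigma_t=\sigma_{f_t}$ and
$f^n_\omega=f_{\omega_n}\circ\dots\circ f_{\omega_1}$. Given a
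probability $\theta$ on $X$, a probability $\mu$ on $M$ is
\emph{$\theta$-stationary} if $\mu=\int(f_t)_*\mu\,d\theta(t)$.
Equivalently, $\theta^\bN\times\mu$ is invariant under the skew
product that shifts $\omega$ and sends $x$ to $f_{\omega_1}(x)$.
This relation between $\theta$ and $\mu$ is preserved under
weak$^*$ limits.

A \emph{random perturbation} is a family $(\theta_\ep)_{\ep>0}$ of
probabilities whose supports shrink to $\{0\}$. A \emph{zero-noise
limit} is a weak$^*$ limit of $\theta_{\ep_k}$-stationary measures
$\mu^{\ep_k}$ with $\ep_k\to0$; it is $f_0$-invariant. Let $\cC$
be the critical set of $f_0$. The following hypotheses are taken
from \cite{Ar}.
\begin{itemize}
\item[(H1)] \emph{Non-degenerate noise.} For every $x$, the law of
$f_t(x)$ under $\theta_\ep$ is absolutely continuous, and its
support is a neighborhood of $f_0(x)$.
\item[(H2)] \emph{Non-flatness.} There are $C_0>1$ and $\beta>0$
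with $\sigma_t(x)\ge C_0^{-1}\dist(x,\cC)^\beta$ for all $x$ and
all $t$ near $0$.
\item[(H3)] \emph{Non-uniform expansion.} There is $c>0$ such that
\[
\liminf_{n\to\infty}\frac1n\sum_{j=0}^{n-1}
\log\sigma_0(f^j_\omega(x))\ge c
\]
both for $\omega=(0,0,\dots)$ and $m$-almost every $x$, and for
$\theta_\ep^\bN\times m$-almost every $(\omega,x)$ when $\ep$ is
small.
\item[(H4)] \emph{Slow approximation.} For each $\gamma>0$ there
is $\delta\in(0,1)$ such that, for small $\ep$ and
$\theta_\ep^\bN\times m$-almost every $(\omega,x)$,
\[
\limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}
-\log\dist_\delta(f^j_\omega(x),\cC)\le\gamma .
\]
Here $\dist_\delta$ equals $\dist$ where $\dist<\delta$, and $1$
elsewhere.
\end{itemize}
Conditions (H2) and (H4) are void if $\cC=\emptyset$. The paper
\cite{Ar} also assumes slow approximation for the unperturbed
orbits and some regularity of $\cC$ and of the derivatives. We do
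not need these assumptions, and they are automatic for a smooth
family of local diffeomorphisms.

\subsubsection{Zero-noise limits and continuous variation}

Our main result is the corrected form of \cite[Theorem~3]{Ar}.

\begin{theorem}\label{thm:main}
Assume {\rm(H1)--(H4)} and let $\mu=\lim\mu^{\ep_k}$ be a
zero-noise limit.
\begin{enumerate}
\item The measure $\mu_\ac$ is $f_0$-invariant and
$\mu_\ac(M)\ge c/\log\max\|Df_0\|>0$. Thus $f_0$ has an absolutely
continuous invariant probability measure.
\item The following are equivalent: {\rm(a)} $\mu$ is expanding;
{\rm(b)} $\mu\ll m$; {\rm(c)} the densities $d\mu^{\ep_k}/dm$
converge in $L^1(m)$.
\end{enumerate}
\end{theorem}

The same argument handles deterministic perturbations. It gives
the following counterpart of the continuity statement in
\cite[Theorem~4]{Ar}, with different hypotheses and a stronger
conclusion.

\begin{theorem}\label{thm:cont}
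Let $f_k\to f_0$ in $C^2(M,M)$ and let $\mu_k\ll m$ be
$f_k$-invariant probabilities. Suppose that the functions
$\log\sigma_{f_k}$ are uniformly integrable with respect to the
measures $\mu_k$, and that every weak$^*$ accumulation point of
$(\mu_k)$ is expanding. If $f_0$ has a unique absolutely
continuous invariant probability $\mu_0$, then
$d\mu_k/dm\to d\mu_0/dm$ in $L^1(m)$.
\end{theorem}

\subsection{Local diffeomorphisms}

The map $f_0$ is \emph{stochastically stable} under a random
perturbation if all zero-noise limits lie in the convex hull of
its physical measures. The next result shows that condition (a)
does not follow from the hypotheses of \cite{Ar}, even without
critical points.

\begin{theorem}\label{thm:example}
There are a $C^\infty$ family $(f_t)$ of local diffeomorphisms of
$\bT^3$, indexed by a ball around $0\in\bR^4$, and probabilities
$\theta_\ep$ with positive continuous density on $\{|t|\le\ep\}$,
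such that:
\begin{enumerate}
\item $f_0$ has an ergodic invariant probability $\mu_*$
equivalent to $m$;
\item {\rm(H1)--(H4)} hold;
\item for small $\ep$ the stationary measure $\mu^\ep$ is unique,
and $\mu^\ep\to\frac12\mu_*+\frac12\delta_0$ as $\ep\to0$.
\end{enumerate}
\end{theorem}

Besides \cite[Theorem~3]{Ar}, this perturbation contradicts the
stochastic stability asserted in \cite[Theorems~4 and~7]{Ar}. The
criterion in the latter theorem can be replaced as follows.

\begin{theorem}\label{thm:stab}
Let $f_0$ be a $C^2$ local diffeomorphism whose unperturbed orbits
satisfy {\rm(H3)}. It is stochastically stable under a random
perturbation satisfying {\rm(H1)} if, and only if, all zero-noise
limits are expanding.
\end{theorem}

\subsection{Earlier work}

We know of two earlier routes to results like
Theorem~\ref{thm:main}. Alves and Ara\'ujo \cite{AA} use
hyperbolic times with tails that are uniform in the noise. Alves
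and Vilarinho \cite{AV} obtain $L^1$ convergence along the same
lines, from random induced Markov maps and polynomial tail bounds.
The second route goes through entropy \cite{CY,AT,Ar}; see also
\cite[Proposition~1.10]{LTTY} for a recent result on
diffeomorphisms, which likewise assumes an almost everywhere
condition on the exponents of the limit. In \cite{Ar} this route
combines hyperbolic times, a common generating partition, the
random entropy formula, semicontinuity of entropy, and the
characterization of measures that satisfy the entropy formula
\cite{QZ}.

The proof of Theorem~\ref{thm:main} uses none of these tools. Its
only inputs from ergodic theory are the theorems of Birkhoff and
Kingman, and it never estimates distortion along an orbit. Its key
step is an inequality of Lasota--Yorke type \cite{LY}. Measuring a
density by its oscillation on balls goes back to Keller \cite{Ke}
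and Saussol \cite{Sa}, and comparing a measure with itself at
different scales is a method of Tsujii \cite{Ts}. Here the scales
are weighted by $dr/r$, so that expansion yields an additive gain
instead of a multiplicative one, and an average of $\log\sigma$ is
all that is needed. The resulting picture of a limit with a
regular part and a neutral part resembles that of Buzzi, Crovisier
and Sarig \cite{BCS}.

The example builds on Ara\'ujo and Tahzibi \cite{AT}. They
identify the possible zero-noise limits of intermittent maps, and
obtain instability by unfolding the neutral fixed point into a
sink. That perturbation destroys expansion along random orbits;
we tune the sink to hold only half of the mass. For neutral fixed
points in higher dimensions see Hu and Vaienti \cite{HV}.

Section~\ref{sec:abstract} states a general inequality for limits
of stationary measures, which is proved in
Section~\ref{sec:proof}. The four theorems above are deduced in
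Section~\ref{sec:appl}.

\section{The singular part of a limit of stationary measures}
\label{sec:abstract}

In this section $(f_t)_{t\in X}$ is any continuous family of $C^2$
maps. Nothing is assumed about expansion or about the shape of the
critical sets. We regard $\sigma=\sigma_t(x)$ as a continuous
function on $X\times M$.

\begin{theorem}[Exponents of the singular part]\label{thm:sing}
Let $\mu_k=h_km$ be $\theta_k$-stationary, where
$\theta_k\to\delta_0$ and $\mu_k\to\mu$ in the weak$^*$ topology.
Assume the uniform integrability condition
\begin{equation}\label{eq:UI}
\lim_{s\to0}\ \limsup_{k\to\infty}
\iint_{\{\sigma<s\}}|\log\sigma|\,d\mu_k\,d\theta_k=0 .
\end{equation}
Then $\log\sigma_0\in L^1(\mu)$ and
\begin{equation}\label{eq:sing}
\int\lambda^+\,d\mu_\sing\le\int\lambda^-\,d\mu .
\end{equation}
If $\mu$ is expanding, then $\mu\ll m$ and $h_k\to d\mu/dm$ in
$L^1(m)$.
\end{theorem}

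This comes from an estimate for a single stationary measure. Fix
$K\ge1$ with $\|Df_t\|\le K$ and $\|\nabla Df_t\|\le K/(4d)$ for
all $t$, where $\nabla Df_t$ is the covariant second derivative.
With $B(x,\rho)$ the open ball, put
\[
\phi=\log\frac\sigma2,\qquad
A_\rho\mu(x)=\frac{\mu(B(x,\rho))}{m(B(x,\rho))},\qquad
b_\rho=\inf_{x\in M} m(B(x,\rho))>0 .
\]

\begin{proposition}[A density and its local averages]
\label{pr:key}
If $\mu=hm$ is $\theta$-stationary and
$\log\sigma\in L^1(\theta\times\mu)$, then for every $\rho>0$
\begin{equation}\label{eq:key}
\iint\phi^+\,(h-A_\rho\mu)^+\,dm\,d\theta\le
\iint\Big(\phi^-+2\log\Big(1+\frac{K^2\rho}{\sigma^2}\Big)\Big)
\,d\mu\,d\theta .
\end{equation}
\end{proposition}

\section{Proof of the estimates for stationary measures}
\label{sec:proof}

\subsection{One step of the transfer operator}

Let $J_t=|\det Df_t|$. For a Borel function $u:M\to[0,\infty]$
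define, at every point,
\[
L_tu(y)=\sum_{f_t(x)=y,\ J_t(x)>0}\frac{u(x)}{J_t(x)},
\qquad I_ru(x)=\inf_{B(x,r)}u .
\]
By change of variables, $L_tu$ is the density of the image under
$f_t$ of the restriction of $um$ to $\{J_t>0\}$. The function
$I_ru(x)$ is non-increasing in $r$ and upper semicontinuous in
$(r,x)$, hence Borel. Put $a_{t,r}=\min\{1,Kr/\sigma_t^2\}$, and
agree that $0\cdot\infty=0$.

\begin{lemma}\label{le:step}
If $\dist(y,y')<r$, then
$L_tu(y')\ge L_t\big[(1-a_{t,r})\,I_{2r/\sigma_t}u\big](y)$.
\end{lemma}

\begin{proof}
We omit $t$. The choice of $K$ makes $\sigma$ Lipschitz with
constant $K/4$, and gives $\|\nabla\log J\|\le K/(4\sigma)$ where
$\sigma>0$. Only preimages $x$ of $y$ with $Kr<\sigma(x)^2$
contribute to the right-hand side. For such an $x$ we have
$\sigma\ge\sigma(x)/2$ on the closure of $B(x,2r/\sigma(x))$.

Fix a path of length less than $r$ from $y$ to $y'$, and lift it
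by $f$ starting at $x$. While the lift stays in that ball its
length is less than $2r/\sigma(x)$. So it never leaves the ball,
and it ends at a preimage $x'$ of $y'$. Along it $\log J$ varies
by at most $Kr/\sigma(x)^2=a_r(x)$, whence
\[
\frac{u(x')}{J(x')}\ge
(1-a_r(x))\,\frac{I_{2r/\sigma(x)}u(x)}{J(x)} .
\]
A lift through regular points is determined by its endpoint, so
$x\mapsto x'$ is injective. Now sum over $x$.
\end{proof}

\subsection{Integration over scales}

We prove Proposition~\ref{pr:key}. The operator
$L=\int L_t\,d\theta(t)$ is a positive contraction of $L^1(m)$.
Since $\sigma>0$ holds $\theta\times\mu$-almost everywhere,
stationarity gives $Lh=h$. Given $\eta>0$, choose a Lipschitz
function $u\ge0$ with $\|u-h\|_1\le\eta$, and set
\[
u_n=L^nu,\qquad g_n=L^n\min\{u,h\}.
\]
Then $g_n\le h$ almost everywhere, and both $u_n$ and $g_n$ are
within $\eta$ of $h$ in $L^1(m)$. With $R=K\rho$, define
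\[
V_n=\int_M\int_0^R(g_n-I_ru_n)^+\,\frac{dr}r\,dm\ \ge0 .
\]
Note that $V_0\le R\Lip(u)<\infty$. We compare $V_{n+1}$ with
$V_n$.

Integrating Lemma~\ref{le:step} in $t$ and taking the infimum over
$y'$, we get
\[
I_ru_{n+1}\ge
\int L_t\big[(1-a_{t,r})\,I_{2r/\sigma_t}u_n\big]\,d\theta(t).
\]
For $g,v\ge0$ and $0\le a\le1$ we have $g\le(1-a)v+(g-v)^++ag$.
Use this with $g=g_n$, $v=I_{2r/\sigma_t}u_n$ and $a=a_{t,r}$,
apply $L_t$ and integrate. The result is
\begin{equation}\label{eq:one}
\int(g_{n+1}-I_ru_{n+1})^+\,dm\le
\iint_{\{\sigma>0\}}
\Big((g_n-I_{2r/\sigma}u_n)^++a_{t,r}\,h\Big)\,dm\,d\theta .
\end{equation}

We integrate \eqref{eq:one} against $dr/r$ over $(0,R)$. For the
last term, the bound $\min\{1,s\}\le2s/(1+s)$ gives
\[
\int_0^Ra_{t,r}\,\frac{dr}r\le2\log(1+K^2\rho/\sigma^2).
\]
In the other term, the substitution $r\mapsto2r/\sigma$ preserves
$dr/r$ and only moves the upper endpoint from $R$ to $Re^{-\phi}$.
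If $\phi\le0$, it adds an interval of logarithmic length $\phi^-$,
on which the integrand is at most $h$. If $\phi>0$, it removes an
interval of logarithmic length $\phi^+$, on which
$r\ge2R/\sigma\ge\rho$. Thus
\[
\int_0^R(g_n-I_{2r/\sigma}u_n)^+\frac{dr}r\le
\int_0^R(g_n-I_ru_n)^+\frac{dr}r
+\phi^-h-\phi^+(g_n-I_\rho u_n)^+ .
\]
An infimum is at most an average, so
$I_\rho u_n\le A_\rho\mu+\eta/b_\rho$, and
\[
(g_n-I_\rho u_n)^+\ge(h-A_\rho\mu)^+-(h-g_n)-\eta/b_\rho .
\]
Let $\Delta$ be the left side of \eqref{eq:key} minus the right
side. As $\phi^+\le\log K$, we have shown that
\[
V_{n+1}\le V_n-\Delta+\eta\,(1+1/b_\rho)\log K
\qquad\text{for all }n\ge0 .
\]
Since $V_0$ is finite and every $V_n$ is non-negative,
$\Delta\le\eta(1+1/b_\rho)\log K$. Letting $\eta\to0$ proves
Proposition~\ref{pr:key}.\qed

\subsection{Passing to the limit}

We prove Theorem~\ref{thm:sing}. The law of $\sigma$ under
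$\theta_k\times\mu_k$ converges to the law of $\sigma_0$ under
$\mu$. By \eqref{eq:UI}, Proposition~\ref{pr:key} applies for
large $k$, the function $\log\sigma_0$ is $\mu$-integrable, and
the right side of \eqref{eq:key} converges to its value for
$\delta_0\times\mu$. That value tends to $\int\phi_0^-\,d\mu$ as
$\rho\to0$, by dominated convergence. On the left side,
$\int\phi_t^+\,d\theta_k(t)\to\phi_0^+$ uniformly. Writing
\[
\lambda_N=\frac1N\log\frac{\sigma_{f_0^N}}2,
\]
we have obtained the case $N=1$ of
\begin{equation}\label{eq:N}
\limsup_{\rho\to0}\ \limsup_{k\to\infty}
\int\lambda_N^+\,(h_k-A_\rho\mu_k)^+\,dm\le\int\lambda_N^-\,d\mu .
\end{equation}
For general $N$, apply this case to the family
$(f^N_\omega)_{\omega\in X^N}$ and the measures $\theta_k^N$.
Condition \eqref{eq:UI} persists, because
\[
\log^-\sigma_{f_\omega^N}(x)\le
\sum_{j=0}^{N-1}\log^-\sigma_{\omega_{j+1}}(f^j_\omega(x))
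\]
and, by stationarity, each summand has the law of $\log^-\sigma$
under $\theta_k\times\mu_k$.

Fix $\rho$. The measure $\min\{h_k,A_\rho\mu_k\}\,m$ is bounded by
$\mu_k$ and by $m/b_\rho$. Hence its accumulation points are
absolutely continuous and bounded by $\mu$, so they are bounded by
$\mu_\ac$. Every accumulation point of the complementary measure
$(h_k-A_\rho\mu_k)^+m$ therefore dominates $\mu_\sing$. As
$\lambda_N^+$ is continuous, \eqref{eq:N} yields
$\int\lambda_N^+\,d\mu_\sing\le\int\lambda_N^-\,d\mu$. Since
$\lambda_N\to\lambda$ in $L^1(\mu)$, this proves \eqref{eq:sing}.
If $\mu$ is expanding, \eqref{eq:sing} forces $\mu_\sing=0$.

It remains to prove convergence of the densities when $\mu=hm$ is
expanding. For small $\rho$ we have $A_\rho\mu_k\to A_\rho\mu$
pointwise and boundedly, and $A_\rho\mu\to h$ in $L^1(m)$ as
$\rho\to0$. So \eqref{eq:N} holds with $h$ in place of
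$A_\rho\mu_k$. Any accumulation point $\nu$ of $(h_k-h)^+m$ thus
satisfies $\nu\le\mu$ and
$\int\lambda_N^+\,d\nu\le\int\lambda_N^-\,d\mu$. As before,
$\nu=0$. Hence $\|h_k-h\|_1=2\int(h_k-h)^+\,dm\to0$.\qed

\section{Stability and instability of non-uniformly expanding maps}
\label{sec:appl}

\subsection{Maps with critical sets}

We prove Theorem~\ref{thm:main}. By (H1) every stationary measure
$\mu^\ep$ is absolutely continuous, so (H3) and (H4) hold
$\theta_\ep^\bN\times\mu^\ep$-almost everywhere. Given $\gamma$,
take $\delta$ from (H4). Birkhoff's theorem for non-negative
functions gives $\int-\log\dist_\delta(x,\cC)\,d\mu^\ep\le\gamma$
for small $\ep$. If $t$ is near $0$ and
$\sigma_t(x)<\min\{C_0^{-1}\delta^\beta,C_0^{-2}\}$, then (H2)
implies
\[
|\log\sigma_t(x)|\le-2\beta\log\dist_\delta(x,\cC).
\]
Hence \eqref{eq:UI} holds and $\log\sigma_0\in L^1(\mu^\ep)$. Both
facts are trivial if $\cC=\emptyset$. So Theorem~\ref{thm:sing}
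applies.

By (H3) and Birkhoff's theorem, $\int\log\sigma_0\,d\mu^\ep\ge c$.
As $\log\sigma_0$ is upper semicontinuous, we get
$\int\lambda\,d\mu\ge\int\log\sigma_0\,d\mu\ge c$. Now
\eqref{eq:sing} gives
\[
\int\lambda^+\,d\mu_\ac
\ge\int\lambda^+\,d\mu-\int\lambda^-\,d\mu\ge c ,
\]
and the bound in item (1) follows from
$\lambda\le\log\max\|Df_0\|$. Since $\mu(\cC)=0$, the measure
$(f_0)_*\mu_\ac$ is absolutely continuous. It is bounded by $\mu$,
hence by $\mu_\ac$, and it has the same mass as $\mu_\ac$. So
$\mu_\ac$ is invariant.

In item (2), Theorem~\ref{thm:sing} shows that (a) implies (c),
and (c) clearly implies (b). By (H3) for the unperturbed orbits,
(b) gives $\lambda\ge c$ $\mu$-almost everywhere, and so (a).\qed

\medskip

Theorem~\ref{thm:cont} follows by applying Theorem~\ref{thm:sing}
to each convergent subsequence of $(\mu_k)$, with
$X=\{f_0,f_1,f_2,\dots\}$ and $\theta_k$ the Dirac mass at
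$f_k$.\qed

\subsection{Local diffeomorphisms}

For Theorem~\ref{thm:stab} we use the following result of Alves,
Bonatti and Viana \cite{ABV}. A $C^2$ local diffeomorphism whose
unperturbed orbits satisfy (H3) has finitely many ergodic
absolutely continuous invariant probabilities, and their basins
cover $m$-almost all of $M$. The convex hull of its physical
measures is therefore the set of absolutely continuous invariant
probabilities. These are expanding by (H3). Conversely, an
expanding zero-noise limit is absolutely continuous by
Theorem~\ref{thm:sing}.\qed

\medskip

The rest of the paper proves Theorem~\ref{thm:example}.

\subsubsection{The unperturbed map}

Represent $\bT^3=\bR^3/\bZ^3$ by $Q=[-\frac12,\frac12]^3$. Choose
a smooth non-decreasing $q:[0,\infty)\to[1,3]$ with
$q(r)=(1-r^2)^{-1/2}$ for $r\le\frac1{10}$ and $q(r)=3$ for
$r\ge\frac17$. Define
\[
f_0(x)=q(|x|)\,x \pmod{\bZ^3},\qquad x\in Q .
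\]
The derivative is symmetric, with eigenvalues $q$, $q$ and
$q+|x|q'$. So $f_0$ is a smooth local diffeomorphism, and
$\psi=\log\sigma_0=\log q(|x|)$ is continuous, non-negative, and
zero only at the fixed point $0$.

Let $G$ be the inverse of the diffeomorphism $x\mapsto q(|x|)x$ of
$\bR^3$. It is $1$-Lipschitz, $G(Q)=\frac13Q$, and
$G^{n_0}(Q)\subset B(0,\frac1{10})$ for some $n_0$. On that ball
\begin{equation}\label{eq:G}
G^n(y)=\frac{y}{\sqrt{1+n|y|^2}},\qquad
\det DG^n(y)=(1+n|y|^2)^{-5/2}.
\end{equation}
For $i\in\{-1,0,1\}^3\setminus\{0\}$ let $\alpha_i(y)=(y+i)/3$.
The sets $G^n\alpha_i(Q)$, $n\ge0$, partition $Q$ up to a null
set. Put $\tau=n+1$ on $G^n\alpha_i(Q)$. Then $f_0^\tau$ maps each
of these sets onto $Q$, with inverse branch $G^n\alpha_i$, which
is $\frac13$-Lipschitz. By \eqref{eq:G} we have
$\|\nabla\log\det DG^n(y)\|\le5/|y|$ on $B(0,\frac1{10})$, and the
sets $G^{n_0}\alpha_i(Q)$ stay away from $0$. Hence the functions
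$\log\det D(G^n\alpha_i)$ are uniformly Lipschitz on $Q$.

A map with countably many full branches, whose inverses are
uniform contractions with uniformly Lipschitz logarithmic
Jacobians, has an ergodic invariant probability $\nu_*$ with
density bounded away from $0$ and $\infty$. This is the classical
theorem on Gibbs--Markov maps; see \cite[Chapter~4]{Aa} or
\cite{Yo}. By \eqref{eq:G} we have
$G^{n_0+n}(Q)\subset B(0,n^{-1/2})$. Since the dimension is three,
\[
\int\tau\,dm=\sum_{n\ge0}m(G^n(Q))<\infty .
\]
Normalizing $\sum_{j\ge0}(f_0^j)_*(\nu_*|\{\tau>j\})$ therefore
gives an ergodic $f_0$-invariant probability $\mu_*$ equivalent to
$m$. It is the only absolutely continuous one, and the time
averages of $\psi$ converge $m$-almost everywhere to
$c_*=\int\psi\,d\mu_*>0$.

\subsubsection{The noise}

Let $\chi$ be smooth and non-increasing, equal to $1$ on
$[0,\frac1{10}]$ and to $0$ on $[\frac17,\infty)$. For small
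$t=(s,v)\in\bR\times\bR^3$ put
\[
f_t(x)=f_0(x)-s\,\chi(|x|)\,x+v .
\]
Fix a small $\ep$. Let $\Theta$ be the set of probabilities with
positive continuous density on $X_\ep=\{|t|\le\ep\}$. It is convex
and weak$^*$ dense among all probabilities on $X_\ep$. We shall
use that stationary measures are averages of ergodic ones, and
that distinct ergodic ones are mutually singular \cite{Ki}.

\begin{lemma}\label{le:unique}
Each $\theta\in\Theta$ satisfies {\rm(H1)} and has a unique
stationary measure $\mu_\theta$.
\end{lemma}

\begin{proof}
Because of the translation $v$, the law of $f_t(x)$ has a density
that is bounded above, and bounded below on $B(f_0(x),\ep/2)$, by
positive constants independent of $x$. This gives (H1). It also
shows that a stationary measure $\nu$ with support $S$ dominates a
measure whose density is positive on the $\ep/2$-neighborhood of
$f_0(S)$. So $S$ is closed, has positive volume, and contains
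$f_0(S)$. Ergodicity of $\mu_*$ gives $S=M$, and hence $m\ll\nu$.
No two stationary measures are then mutually singular, so there is
only one.
\end{proof}

\begin{lemma}\label{le:half}
Some $\theta_\ep\in\Theta$ satisfies
$\int\psi\,d\mu_{\theta_\ep}=c_*/2$.
\end{lemma}

\begin{proof}
Limits of stationary measures are stationary, so by uniqueness
$\theta\mapsto\int\psi\,d\mu_\theta$ is continuous on $\Theta$. We
shall find probabilities $\theta^+$ and $\theta^-$ on $X_\ep$ all
of whose stationary measures $\nu$ satisfy $\int\psi\,d\nu>c_*/2$
and $\int\psi\,d\nu<c_*/2$, respectively. By compactness the same
inequalities hold for nearby elements of $\Theta$. The
intermediate value theorem on a segment of $\Theta$ then proves
the lemma.

Let $\theta^+=(1-p)\delta_0+p\ell$, where $\ell$ is uniform on
$X_\ep$ and $0<p<1$. A stationary $\nu$ satisfies
$\nu=(1-p)(f_0)_*\nu+p\nu'$, where $\nu'$ is a probability with
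$\nu'\le Cm$ and $C$ depends only on $\ep$. Thus
\[
\int\psi\,d\nu=\int p\sum_{n\ge0}(1-p)^n\,\psi\circ f_0^n\,d\nu' .
\]
The integrand is an Abel mean, so it tends to $c_*$ boundedly and
$m$-almost everywhere as $p\to0$. Any small $p$ will do.

For $\theta^-$, let $s=\ep/2$ and $\tilde f=f_{(s,0)}$. In the
small ball $D=\{q(|x|)<1+s\}$ we have $\tilde f(x)=(q(|x|)-s)x$,
so all orbits in $D$ move radially to $0$. Outside $D$ we have
$\sigma_{\tilde f}\ge1$. Let $U=\frac12D$, and choose
$\kappa\in(0,\ep/2)$ with $\tilde f(U)+v\subset U$ for
$|v|\le\kappa$. Let $\theta^-$ be the law of $(s,v)$ with $v$
uniform in $\{|v|\le\kappa\}$.

Let $\nu$ be an ergodic $\theta^-$-stationary measure. Its support
$S$ contains the $\kappa$-neighborhood of $\tilde f(S)$. Suppose
that $S$ misses $D$. If $B(x,r)\subset S$, then lifting paths
shows $B(\tilde f(x),r)\subset\tilde f(S)$, so
$B(\tilde f(x),r+\kappa)\subset S$. Repeating this gives $S=M$, a
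contradiction. So $S$ meets $D$, and being closed and forward
invariant it contains $0$. Then $\nu(U)>0$, and ergodicity gives
$\nu(U)=1$. Every $\theta^-$-stationary measure therefore
satisfies $\int\psi\,d\nu\le\log(1+\ep/2)<c_*/2$.
\end{proof}

\subsubsection{The zero-noise limit}

Put $\mu^\ep=\mu_{\theta_\ep}$. Breiman's law of large numbers
\cite{Br} concerns a Feller Markov chain on a compact metric space
with a unique stationary measure. It says that, from every
starting point, the time averages of a continuous function
converge almost surely to its integral. So for every $x$ and
$\theta_\ep^\bN$-almost every $\omega$ the averages of
$\psi(f_\omega^j(x))$ tend to $c_*/2$. Thus (H3) holds with
$c=c_*/2$, while (H2) and (H4) are void.

Every zero-noise limit $\mu$ has $\int\psi\,d\mu=c_*/2$. Hence
$\mu\neq\mu_*$, and \emph{$\mu$ is not absolutely continuous}. To
identify it, note that $\mu_\ac$ and $\mu_\sing$ are invariant by
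Theorem~\ref{thm:main}, so $\mu_\ac$ is a multiple of $\mu_*$.
Since $\lambda\ge0$, inequality \eqref{eq:sing} gives
$\int\psi\,d\mu_\sing\le\int\lambda\,d\mu_\sing=0$, so $\mu_\sing$
is a multiple of $\delta_0$. The value of $\int\psi\,d\mu$ now
forces $\mu=\frac12\mu_*+\frac12\delta_0$. This proves
Theorem~\ref{thm:example}.\qed

\begin{remark}
Both $\mu_*$ and $\delta_0$ satisfy the entropy formula
$h_\nu(f_0)=\int\log|\det Df_0|\,d\nu$, and so does their average
$\mu$. Moreover $\int\log\|Df_0^{-1}\|\,d\mu=-c_*/2<0$. These are
the two properties from which absolute continuity is inferred in
\cite[Section~4.1]{Ar}, so that inference is the step that fails.
The semicontinuity of entropy in \cite[Section~2]{Ar} is not
affected by the example.
\end{remark}

\end{document}
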